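\documentclass[a4paper,oneside,10pt]{article}
\usepackage{amssymb,amsmath,amsthm,fullpage}
\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}[Theorem]{Lemma}
\newcommand{\eps}{\varepsilon}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cS}{\mathcal{S}}

\begin{document}
\title{Exact degree thresholds for bipartite tilings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $H$ be a bipartite graph with color classes of sizes $s\le t$ and minimum degree $d\ge1$. We give a minimum-degree condition, depending only on $s$, $t$ and $d$, under which a large balanced bipartite graph has an $H$-factor. For $H=K_{s,t}$ it recovers the thresholds of Zhao, Hladk\'y and Schacht, and Czygrinow and DeBiasio. The condition is best possible for every triple $(s,t,d)$, and it is the exact threshold for almost every bipartite graph $H$. We also find the threshold for every tree with unequal color classes, and show that no algorithm finds it for all connected bipartite graphs.
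\end{abstract}

\section{Introduction}
An \emph{$H$-factor} of a graph $G$ is a family of vertex-disjoint copies of $H$ that covers $V(G)$. The minimum degree which forces an $H$-factor is given by the Hajnal--Szemer\'edi Theorem~\cite{HSz} when $H$ is complete. For general $H$, K\"uhn and Osthus~\cite{KO} found it up to an additive constant.

We consider bipartite host graphs. Let $\delta_2(n,H)$ be the least integer $\delta$ such that every bipartite graph $G=(A,B;E)$ with $|A|=|B|=n$ and $\delta(G)\ge\delta$ has an $H$-factor. Throughout, $H$ is a bipartite graph with fixed color classes $S$ and $T$, and
$$s=|S|\le t=|T|,\qquad h=s+t\ge3,\qquad d=\delta(H)\ge1,\qquad d^*=\max\{d-2,0\}.$$
Put $p=s+t$ if $s<t$, and $p=s$ if $s=t$. We always take $n=kp$ with $k$ an integer, which is necessary for an $H$-factor when $H$ is connected. The threshold for complete bipartite graphs was found in three papers. Zhao treated $s=t$. Hladk\'y and Schacht treated $s<t$, with a bound that is sharp unless $k$ is odd and $t>2s+1$. Czygrinow and DeBiasio settled that last case.

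\begin{Theorem}[\cite{Z,HS,CD}]\label{known}
For all sufficiently large $k$,
$$\delta_2(n,K_{s,t})=\begin{cases}
\frac n2+s-1&\text{if $k$ is even,}\\
\frac{n+s+t}2-1&\text{if $k$ is odd and $s<t\le 2s$,}\\
\lceil\frac{n+3s}2\rceil-1&\text{if $k$ is odd and $t>2s$,}\\
\frac{n+3s}2-2&\text{if $k$ is odd and $s=t$.}
\end{cases}$$
\end{Theorem}

Bush and Zhao~\cite{BZ} determined $\delta_2(n,H)$ for every bipartite $H$ up to an additive constant. For connected $H$ it lies between $\lceil n/2\rceil$ and $\delta_2(n,K_{s,t})$. This paper is about the additive constant. Define
$$f(n,H)=\begin{cases}
\frac n2+d-1&\text{if $k$ is even,}\\
\big\lceil\frac{n+\min\{s,\,t-s\}}2\big\rceil+d-1&\text{if $k$ is odd and $s<t$,}\\
\frac{n+s}2+d^*&\text{if $k$ is odd and $s=t$.}
\end{cases}$$

\begin{Theorem}\label{upper}
For every $H$ there is $k_0$ such that $\delta_2(n,H)\le f(n,H)$ for all $k>k_0$.
\end{Theorem}

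For $d=s$ this is the bound of Theorem~\ref{known}. In the range $s<t$ of~\cite{HS,CD} it lowers that bound by $s-d$. The next theorem shows that $f$ cannot be decreased for any triple $(s,t,d)$, and that it is usually the exact answer.

\begin{Theorem}\label{lower}
We have $\delta_2(n,H)=f(n,H)$ for all sufficiently large $k$ if one of the following holds.
\begin{itemize}
\item[(a)] $H$ is obtained from $K_{s,t}$ by deleting $s-d$ edges at one vertex of $T$.
\item[(b)] Any two vertices in the same class of $H$ have at least $t-s+3\sqrt t$ common neighbors and, if $s<t$, every edge $uw$ satisfies $\deg(u)+\deg(w)\ge 2d+2$.
\end{itemize}
The proportion of labeled bipartite graphs on $h$ vertices that satisfy (b) tends to $1$ as $h\to\infty$.
\end{Theorem}

Sparse graphs may have a smaller threshold. For instance, $n/2+1$ suffices for even cycles by a theorem of Czygrinow and Kierstead~\cite{CK}. Our method also gives the exact value for all trees with $s<t$. For $c\ge0$ with $c\equiv n\pmod 2$, form $G_{n,c}$ from two disjoint copies of $K_{(n-c)/2,(n-c)/2}$ by adding $c$ vertices to each color class and joining each new vertex to all old vertices of the other class.

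\begin{Theorem}\label{leaf}
Let $H$ be connected with $d=1$ and $s<t$. For all sufficiently large $k$ we have $\delta_2(n,H)=(n+c)/2$, where $c$ is the least number for which $G_{n,c}$ has an $H$-factor.
\end{Theorem}

One would like an effective formula that covers all connected $H$. There is none.

\begin{Theorem}\label{undec}
No algorithm decides, given a connected bipartite graph $H$, whether $\delta_2(n,H)\le\lceil n/2\rceil+2$ for all sufficiently large $k$.
\end{Theorem}

The constructions in Section~\ref{sec:lower} and the outline of Section~\ref{sec:upper} are adapted from~\cite{Z,HS,CD}. In particular, the reduction to an extremal case and the moving of star centers come from~\cite{Z}, and the use of special vertices with common neighbors on both sides comes from~\cite{CD}. Theorem~\ref{undec} is proved in Section~\ref{sec:undec} by encoding Wang tiles in local conditions on a graph of bounded degree, a known technique (see Cs\'oka~\cite{Cs}). Undecidability results for hypergraph Tur\'an densities were recently obtained by Li and Liu~\cite{LL}.

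\section{Lower bound}\label{sec:lower}
Here we construct graphs with minimum degree at least $f(n,H)-1$ and no $H$-factor. Together with Theorem~\ref{upper}, this gives the equality in Theorem~\ref{lower}.

The following notation is used in all sections. Given partitions $A=A_0+A_1+A_2$ and $B=B_0+B_1+B_2$, put $V_i=A_i\cup B_i$. The sets $V_1,V_2$ are the \emph{sides}, and the vertices of $V_0$ are \emph{special}. The graphs $G[A_1,B_2]$ and $G[A_2,B_1]$, and their edges, are \emph{crossing}. The \emph{vector} of a vertex set $W$ is $(|W\cap A|,|W\cap B|)$. Let
$$L=\mathbb Z(s,t)+\mathbb Z(t,s).$$
If $(x,y)\in L$, then $x-y$ is a multiple of $t-s$. Also, $(x,x)\in L$ if and only if $p\mid x$.

Call $G$ \emph{standard} if $G[A_i,B_i]$, $G[A_0,B_i]$ and $G[A_i,B_0]$ are complete for $i=1,2$, and $G[A_0,B_0]$ is empty. Such a graph is determined by its part sizes and crossing graphs. For the latter we use the following graphs.

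\begin{Lemma}[Zhao,~\cite{Z}]
For every $q\ge0$ and all large $m$ there is a $q$-regular $K_{2,2}$-free bipartite graph $P(m,q)$ with $m$ vertices in each class.
\end{Lemma}

The next lemma says that each copy of $H$ lies essentially on one side.

\begin{Lemma}\label{rigid}
Let $H$ satisfy (a) or (b), and let $Q$ be the vertex set of a copy of $H$ in a standard graph with $K_{2,2}$-free crossing graphs.
\begin{itemize}
\item[(1)] Suppose that $s<t$, that $|A_0|=|B_0|=r<\min\{s,t-s\}$, and that the crossing graphs have maximum degree at most $d-1$. Then for some $j\in\{1,2\}$ the vectors $(\sigma_A,\sigma_B)$ of $Q\cap V_j$ and $(z_A,z_B)$ of $Q\cap V_0$ satisfy
\begin{equation}\label{stray}
-z_A\le\sigma_A-\sigma_B\le z_B\qquad\text{and}\qquad\sigma_A+\sigma_B\le z_A+z_B.
\end{equation}
\item[(2)] Suppose that $s=t$, that $V_0=\emptyset$, and that the two crossing graphs have maximum degree at most $d^*$ and $s-2+d^*$, respectively. Then $|Q\cap V_j|\le1$ for some $j\in\{1,2\}$.
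\end{itemize}
\end{Lemma}

\begin{proof}
Identify the copy with $H$, and write $S_i=S\cap V_i$ and $T_i=T\cap V_i$. Note that \eqref{stray} holds whenever $|S_j|\le|T_0|$ and $|T_j|\le|S_0|$.

Assume (a). Call a vertex of $T$ \emph{full} if it has degree $s$ in $H$. Let $T_i'$ be the set of full vertices in $T_i$.

In part (1) there are at least $t-s+d\ge d+r+1$ full vertices. Since $V_0$ is independent, one of $S_0,T_0'$ is empty, so $|S_0|+|T_0'|\le r$. Hence $|T_1'|+|T_2'|\ge d+1+|S_0|$. Suppose that $S_1$ and $S_2$ are both nonempty. Then $|T_1'|,|T_2'|\le d-1$, so both sets have at least two elements, and $K_{2,2}$-freeness gives $|S_1|=|S_2|=1$. Thus $2d-2\ge d+s-1$, contrary to $d\le s$.

So $S_j=\emptyset$ for some $j$, and $S_{3-j}\neq\emptyset$ because $r<s$. We check that $|T_j|\le|S_0|$. If $S_0=\emptyset$, then $T_j=\emptyset$ by the degree bound. If $|S_{3-j}|=1$, then $|T_j'|\le d-1$, and a non-full vertex exists only when $d<s$; so $|T_j|\le s-1=|S_0|$. In the remaining case $|T_j'|\le1\le|S_0|$ and $|T_j|\le2$. Here $|T_j|=2$ forces $d<s$ and $s-|S_0|\le d-1$, whence $|S_0|\ge2$.

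In part (2), if $s=2$ there are no crossing edges, and we are done because $H$ is connected. Let $s\ge3$. Then $s\ge d^*+2$, and there are at least $d^*+2$ full vertices. Number the sides so that the edges between $S_2$ and $T_1$ have maximum degree at most $d^*$. Suppose that each side contains at least two vertices of $H$.
\begin{itemize}
\item If $S_2$ and $T_1'$ are nonempty, both have size at most $d^*$. Then $S_1$ and $T_2'$ span a $K_{2,2}$.
\item If $S_2=\emptyset$, then $T_2$ contains a full vertex and a further vertex. The first gives $s\le s-2+d^*$, so $d\ge2$, and the two vertices lie in a crossing $K_{2,2}$.
\item If $T_1'=\emptyset$, then $|S_1|\le1$. So $Q\cap V_1$ consists of a vertex $w\in S$ and the non-full vertex. The latter is on at least $d-1$ crossing edges, so $d-1\le d^*$ and $d=1$. But then $w$ is on $s-1>s-2+d^*$ crossing edges.
\end{itemize}
Each case is a contradiction.

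Now assume (b), and put $\mu=\lceil3\sqrt t\,\rceil\ge5$. Two vertices in the same class of $H$ have at least $\mu$ common neighbors outside $V_0$. If both lie in $V_i$, at most one of these neighbors lies in $V_{3-i}$. Applying this twice, we see that a side containing two vertices of one class contains at least $\mu-1$ vertices of each class.

Suppose that both sides do. A non-special common neighbor of $u\in S_1$ and $u'\in S_2$ is joined to one of them by a crossing edge. So for some $i$, every vertex of $S_i$ has at least $q=\lceil\mu/2\rceil$ neighbors in $T_{3-i}$. Any two of these neighborhoods share at most one vertex. Taking $q$ of them gives $t\ge q(q+1)/2>\mu^2/8>t$, which is absurd. Hence some $V_j$ contains at most one vertex of each class.

In part (2), two vertices in $Q\cap V_j$ would give both crossing graphs a vertex of degree at least $d-1$. This exceeds $d^*$, because $d\ge\mu$. In part (1), if $Q\cap V_j$ is an edge $uw$ of $H$, then $\sigma_A=\sigma_B=1$ and
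$$2d+2\le\deg_H(u)+\deg_H(w)\le 2d+z_A+z_B,$$
which gives \eqref{stray}. Otherwise every vertex of $Q\cap V_j$ has a special neighbor in $H$, so $|S_j|\le|T_0|$ and $|T_j|\le|S_0|$.
\end{proof}

Below, $G$ is standard, and $V_0=\emptyset$ unless stated otherwise. Suppose that $G$ has an $H$-factor. We \emph{assign} each copy to the side $3-j$, where $j$ is given by Lemma~\ref{rigid}. Let $(x,y)$ be the vector of the union of the copies assigned to side $1$. Both (a) and (b) imply that $H$ is connected, so $(x,y)\in L$.

\subsection{Case $k$ is even}
By Theorem~\ref{known} we may assume $H\ne K_{2,2}$, so that $d-1\le s-2+d^*$ if $s=t$. Take $|A_1|=n/2+1$, $|A_2|=n/2-1$ and $|B_1|=|B_2|=n/2$, and let
\begin{itemize}
\item $G[A_1,B_2]$ be $P(n/2+1,d-1)$ with one vertex deleted,
\item $G[A_2,B_1]$ be $P(n/2,d^*)$ with one vertex deleted.
\end{itemize}
Then $\delta(G)\ge n/2+d-2$. No vertex is on $d$ crossing edges, so by Lemma~\ref{rigid} no copy of $H$ meets both sides. Thus $h$ divides $|V_1|=n+1$. This is impossible, since $h\mid n$.

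\subsection{Case $k$ is odd, $s<t$}
Let $r\ge-1$ be the largest integer with $r<\min\{s,t-s\}$ and $r\equiv n\pmod2$. Then $f(n,H)-1=(n+r)/2+d-1$.

If $r=-1$, take $|A_1|=|B_1|=(n-1)/2$, and let both crossing graphs be $P((n+1)/2,d-1)$ with one vertex deleted. Then $\delta(G)\ge f(n,H)-1$. By Lemma~\ref{rigid} no copy meets both sides, yet $h$ does not divide $|V_1|=n-1$.

If $r\ge0$, take $|A_0|=|B_0|=r$, let the other four parts have size $(n-r)/2$, and let both crossing graphs be $P((n-r)/2,d-1)$. Again $\delta(G)\ge f(n,H)-1$. Copies may now meet both sides, and we control them by counting. Write $\sum_i$ for a sum over the copies assigned to side $i$. Then
\begin{align*}
x-y&=\textstyle\sum_1(z_A-z_B+\sigma_A-\sigma_B)+\sum_2(\sigma_B-\sigma_A),\\
x+y-(n-r)&=\textstyle\sum_1(z_A+z_B+\sigma_A+\sigma_B)-\sum_2(\sigma_A+\sigma_B).
\end{align*}
By \eqref{stray}, each summand in the first line lies in $[-z_B,z_A]$. So $|x-y|\le r<t-s$, and therefore $x=y$ and $h\mid x$. By \eqref{stray} again, the second line lies in $[-2r,4r]$. Hence
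$$|2x-n|\le3r<2s+(t-s)=h.$$
But $2x-n$ is an odd multiple of $h$, a contradiction.

\subsection{Case $k$ is odd, $s=t$}
Let $k=2l+1$. Take $|A_1|=|B_2|=(l+1)s-1$ and $|A_2|=|B_1|=ls+1$, with
$$G[A_1,B_2]\cong P((l+1)s-1,\,s-2+d^*),\qquad G[A_2,B_1]\cong P(ls+1,\,d^*).$$
All degrees equal $f(n,H)-1$. If a copy has exactly one vertex on some side, that vertex is on at least $d>d^*$ crossing edges, so it lies in $A_1\cup B_2$. Lemma~\ref{rigid} therefore gives $x\le|A_1|<(l+1)s$ and $y\ge|B_1|>ls$. This is impossible, since $x=y$ is a multiple of $s$.

\subsection{Almost all graphs satisfy (b)}
Fix classes with $s\le t\le1.2s$, and choose the edges independently with probability $1/2$. By Chernoff's bound, the following hold with probability $1-o(1)$ as $h\to\infty$. Any two vertices in one class have at least $0.24s\ge t-s+3\sqrt t$ common neighbors. Every vertex has degree at least $N/2-h^{2/3}$, where $N$ is the size of the opposite class.

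Let $g$ be the difference between the two smallest terms of the degree sequence. It suffices to show that $g\ge2$ with probability $1-o(1)$. Let $\mathcal B$ be the event that the degree bound above holds and $g\le1$. Fix $j\ge2$. In a graph from $\mathcal B$, take a vertex $u$ of minimum degree $d$ and delete $j$ edges at it, in one of $\binom dj$ ways. In the new graph $u$ is the only vertex of minimum degree, and $|g-j|\le1$. So the new graph determines $u$ and $d$, and it arises in at most $\binom{N-d+j}{j}\le(1+o(1))\binom dj$ ways. Thus
$$\Pr(|g-j|\le1)\ge(1-o(1))\Pr(\mathcal B).$$
The events on the left are disjoint for $j=3,6,9,\dots$, so $\Pr(\mathcal B)=o(1)$.

On $h$ labeled vertices there are $\binom ha2^{a(h-a)}$ graphs equipped with an ordered bipartition whose first class has size $a$. Hence almost all graphs so equipped have $t\le1.2s$, and so satisfy (b). Every bipartite graph has at least two ordered bipartitions, and a graph satisfying (b) has exactly two. The last assertion of Theorem~\ref{lower} follows.

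\section{Upper bound}\label{sec:upper}
In this section we prove Theorems~\ref{upper} and~\ref{leaf}. We start from Zhao's stability theorem, as stated in~\cite[Theorem~2.1]{CD}.

\begin{Theorem}[Zhao,~\cite{Z}]\label{stab}
For every $\alpha>0$ and every positive integer $p$ there is $\beta>0$ such that the following holds for all large multiples $n$ of $p$. If $G=(A,B;E)$ has $|A|=|B|=n$, $\delta(G)\ge(1/2-\beta)n$ and no $K_{p,p}$-factor, then there are $X\subset A$ and $Y\subset B$ of size $\lfloor n/2\rfloor$ with $e(X,Y)\le\alpha|X||Y|$.
\end{Theorem}

Put $\kappa=10h^3$. Choose $\gamma>0$ small in terms of $H$, then $\eps>0$ small in terms of $\gamma$, and then $n$ large. Let $\delta$ be any integer with $n/2\le\delta\le n/2+\kappa$. Suppose that $\delta(G)\ge\delta$ and that $G$ has no $H$-factor. We first prove four lemmas valid for all such $\delta$, and then reach a contradiction for the values we need. After deleting edges, we may assume that every edge has an end of degree exactly $\delta$.

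\begin{Lemma}\label{struct}
There are partitions $A=A_0+A_1+A_2$ and $B=B_0+B_1+B_2$ such that, for $i=1,2$:
\begin{itemize}
\item[(i)] $|A_i|$ and $|B_i|$ differ from $n/2$ by at most $\eps n$;
\item[(ii)] each vertex of $V_i$ has at most $2\gamma n$ neighbors in $V_{3-i}$, and at most $3\gamma n$ non-neighbors in the opposite class within $V_i$;
\item[(iii)] each special vertex has at least $\gamma n/2$ neighbors in $V_i$.
\end{itemize}
\end{Lemma}

\begin{proof}
The graph $K_{p,p}$ has an $H$-factor. So Theorem~\ref{stab} with $\alpha=\eps\gamma/2$ gives $X_1\subset A$ and $Y_2\subset B$ of size $\lfloor n/2\rfloor$ with $e(X_1,Y_2)\le\alpha n^2/4$. Let $X_2=A\setminus X_1$ and $Y_1=B\setminus Y_2$. Since $\delta\ge|X_2|$, at most $e(X_1,Y_2)$ edges are missing between $Y_2$ and $X_2$. So the vertices of degree $\delta$ in $X_2$ send at most $(\kappa+1)n+\alpha n^2/4$ edges to $Y_1$. The same holds with $X_2$ and $Y_1$ exchanged, and thus $e(X_2,Y_1)\le\alpha n^2$.

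Let $A_i=\{v\in A:\deg(v,Y_{3-i})<\gamma n\}$ and $B_i=\{v\in B:\deg(v,X_{3-i})<\gamma n\}$. These four sets are disjoint; the remaining vertices form $A_0$ and $B_0$. We have $|X_i\setminus A_i|\le\alpha n/\gamma=\eps n/2$ and $A_i\setminus X_i\subset X_{3-i}\setminus A_{3-i}$, and likewise in $B$. This gives (i), (iii) and the first half of (ii). Finally, a vertex of $V_i$ has at least $n/2-2\gamma n-2\eps n$ neighbors in $V_i$, which gives the second half.
\end{proof}

All copies of $H$ below have $S$ in one class of $G$ and $T$ in the other. By (ii), any $h$ vertices of $V_i$ from one class have at least $n/3$ common neighbors in $V_i$. So a partial embedding of $H$ can be completed \emph{greedily}, avoiding any $n/4$ given vertices, provided that each remaining vertex is to go to the same side as all its neighbors.

A \emph{star} will mean a copy of $K_{1,d}$ in a crossing graph, with a designated center.

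\begin{Lemma}\label{finish}
Let $\cH$ be a family of copies of $H$ covering at most $\kappa$ vertices, and let $\cS$ be a family of at most $\sqrt\eps n$ stars, all these graphs being disjoint. Call a vertex not covered by $\cH$ \emph{free} if it is special or the center of a star in $\cS$, and \emph{fixed} otherwise. Suppose that a set $W$, consisting of all fixed vertices of $V_1$ and some free vertices, has its vector in $L$. Then $G$ has an $H$-factor.
\end{Lemma}

\begin{proof}
Let $W_1=W$, and let $W_2$ consist of the other uncovered vertices. Since $(n,n)\in L$, the vector of $W_2$ is also in $L$. Give each $v\in W_i\setminus V_i$ its own $d$ neighbors in $W_i\cap V_i$, using its star or~(iii). Extend these greedily inside $W_i\cap V_i$ to disjoint copies of $H$ in which $v$ has degree $d$, and remove the copies.

The rest of $W_i$ lies in $V_i$. Its vector $(a,b)$ is in $L$, and $a,b=n/2+O(\sqrt\eps n)$, with a constant depending only on $H$. If $a\ne b$, then $s<t$, and we greedily remove $|a-b|/(t-s)$ further copies with $T$ in the larger class. What remains has $m\ge n/3$ vertices in each class, with $p\mid m$, and minimum degree at least $m-3\gamma n$. By Theorem~\ref{known} it has a $K_{p,p}$-factor, and hence an $H$-factor.
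\end{proof}

It remains to find $\cH$, $\cS$ and $W$. Let $a_i$ and $b_i$ be the numbers of fixed vertices in $A_i$ and $B_i$. When $\cH=\emptyset$, the vector of $W$ can be any integer point of
\begin{equation}\label{box}
[a_1,\,n-a_2]\times[b_1,\,n-b_2].
\end{equation}
Put $C=n-\delta+d-1$. If $U$ is one of $A_1,A_2,B_1,B_2$, then every vertex $v$ of the opposite class satisfies
\begin{equation}\label{deg}
\deg(v,U)\ge|U|-C+d-1.
\end{equation}
The pair $(A_i,B_{3-i})$ is \emph{heavy} if its \emph{excess} $\xi=\max\{|A_i|,|B_{3-i}|\}-C$ is positive.

\begin{Lemma}\label{stars}
Let $Z$ be a set of at most $\kappa$ vertices. A heavy pair with excess $\xi$ contains $2\kappa\xi$ disjoint stars avoiding $Z$, with $\kappa\xi$ centers in each of its two parts.
\end{Lemma}

\begin{proof}
By \eqref{deg} the pair spans at least $(d-1+\xi)(1/2-\eps)n$ edges. Choose the stars one at a time. The set $Z$ and the earlier stars have at most $3\kappa h\xi$ vertices, which meet at most $6\kappa h\xi\gamma n$ crossing edges. More than $(d-1)(1/2+\eps)n$ edges remain, so each part has a vertex on at least $d$ of them.
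\end{proof}

Since $\xi\le2\eps n$, these stars are few enough for Lemma~\ref{finish}. They leave at most $C-1$ fixed vertices in each part of a heavy pair. By \eqref{box}, we are done if
\begin{equation}\label{easy}
L\cap[C,\,n-C]^2\ne\emptyset.
\end{equation}
If $s<t$, put $q=t^2-s^2<h^2$. Then $q\mathbb Z^2\subset L$, so we are also done if there are $q$ free vertices in each class. Consequently,
\begin{equation}\label{light}
\text{if $s<t$, then $|A_i|,|B_i|\le C$ for $i=1,2$.}
\end{equation}

Call the class $A$ \emph{rich} if $|A_0|\ge2h^2$ or there are $2h^2$ disjoint stars with centers in $A$. Define this for $B$ in the same way.

\begin{Lemma}\label{hub}
If $A$ is not rich, then some set of at least $n-2C$ vertices of $A_0$ has at least $\sqrt\gamma n$ common neighbors in each of $B_1$ and $B_2$. The same holds with $A$ and $B$ exchanged.
\end{Lemma}

\begin{proof}
A maximal family of disjoint stars with centers in $A$ covers at most $2h^3$ vertices. Hence
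$$e(A_{3-i},B_i)\le(d-1)|A_{3-i}|+4h^3\gamma n\le(d-\tfrac12)|B_i|.$$
So at least $|B_i|/(2d)$ vertices of $B_i$ are on at most $d-1$ crossing edges. As $|A_0|<2h^2$, at least $\sqrt\gamma n$ of them have the same neighborhood $P_i$ in $A_0$. Their degrees give $\delta\le|A_i|+|P_i|+d-1$. Summing over $i=1,2$, we obtain
$$|P_1\cap P_2|\ge|P_1|+|P_2|-|A_0|\ge2\delta-2(d-1)-n=n-2C.$$
Thus $P_1\cap P_2$ is the required set.
\end{proof}

In the next three subsections $\delta=f(n,H)$. When $k$ is odd we write $k=2l+1$.

\subsection{$k$ is even}
Here $C=n/2$ is a multiple of $p$, so \eqref{easy} holds.

\subsection{$k$ is odd, $s<t$}
If $t\le2s$, then $(C,n-C)=(lh+s,lh+t)\in L$, so \eqref{easy} holds.

Let $t>2s$. Then $C=lh+\lfloor t/2\rfloor$, and \eqref{light} gives $|A_0|,|B_0|\ge n-2C\ge s$. Suppose that one class, say $B$, is rich. Using $A_0$ we can make $|W\cap A|=js$ for some integer $j$. Using $q$ free vertices of $B$ we can make $|W\cap B|\equiv jt\pmod q$. The vector of $W$ then lies in $L$.

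If neither class is rich, Lemma~\ref{hub} gives a copy of $H$ with $S\subset A_0$ and with $T$ split as evenly as possible between $B_1$ and $B_2$. It also gives a copy with the roles of $A$ and $B$ exchanged. These two copies are disjoint; let them form $\cH$. Each class has $2lh$ uncovered vertices, and $a_i,b_i\le lh$ for $i=1,2$. So $W$ can be given the vector $(lh,lh)\in L$.

\subsection{$k$ is odd, $s=t$}
If $d=1$, then $C=ls$ and \eqref{easy} holds. The graph $K_{2,2}$ is covered by Theorem~\ref{known}. So let $d\ge2$ and $s\ge3$. Now $C=ls+1$ and $n-2C=s-2\ge1$. We look for $W$ with vector $(ls,ls)$.

Call $A_1$ or $B_1$ \emph{stuck} if it has exactly $C$ vertices and no star has its center there. By Lemma~\ref{stars}, a pair with a stuck part is not heavy. We shall move a vertex out of a stuck part together with one of its neighbors.

\begin{Lemma}\label{edge}
Let $A_1$ be stuck, let $|Z|\le h$, and let $w\in(B_0\cup B_1)\setminus Z$ have at least $s-1$ neighbors in $A_2\setminus Z$. Then some copy of $H$ avoiding $Z$ consists of $w$, one vertex of $A_1$, and vertices of $V_2$. The same holds with $A$ and $B$ exchanged.
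\end{Lemma}

\begin{proof}
Each vertex of $A_1$ has at most $d-1$ neighbors in $B_2$. By \eqref{deg}, each vertex of $B_2$ has at least $d-1$ neighbors in $A_1$. So for any $Y\subset B_2$, all but at most $(d-1)(|Y|+2\eps n)$ vertices of $A_1$ have $d-1$ neighbors in $B_2\setminus Y$.

We find, outside $Z$, a neighbor $u\in A_1$ of $w$, a set $N_u$ of $d-1$ neighbors of $u$ in $B_2$, and a set $N_w$ of $s-1$ neighbors of $w$ in $A_2$, such that $G[N_w,N_u]$ is complete.

If $\deg(w,A_1)\ge n/5$, choose $N_w$ first. Let $Y$ consist of $Z\cap B_2$ and the vertices of $B_2$ with a non-neighbor in $N_w$. Then $|Y|\le3s\gamma n$, so $u$ and $N_u$ exist. Otherwise $w$ is special and $\deg(w,A_2)\ge n/5$. In this case choose $u$ and $N_u$ first, using (iii) and $Y=Z\cap B_2$, and then choose $N_w$ by (ii).

Map a vertex of degree $d$ of $H$ to $u$, its neighbors to $N_u\cup\{w\}$, and the rest of its class to $N_w$. Embed the remaining vertices greedily in $B_2$.
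\end{proof}

By (iii), every $w\in B_0\setminus Z$ satisfies the hypothesis on $w$. Up to symmetry there are three cases.
\begin{itemize}
\item \emph{Neither $A_1$ nor $B_1$ is stuck.} Apply Lemma~\ref{stars} to each heavy pair. If a pair is not heavy and its part in $V_1$ has $C$ vertices, take one star centered in that part. Then $a_1,b_1\le ls$ and $a_2,b_2\le C$, so \eqref{box} contains $(ls,ls)$.

\item \emph{Both are stuck.} No pair is heavy, so $A_0$ and $B_0$ are nonempty. Apply Lemma~\ref{edge} to a vertex of $B_0$. Then apply it to a vertex of $A_0$, with $Z$ the first copy. The uncovered part of $V_1$ has vector $(ls,ls)$.

\item \emph{Only $A_1$ is stuck.} Then $|B_2|\le C$. If $B_0\ne\emptyset$, take $w\in B_0$. Otherwise $|B_1|\ge C+s-2$, so $(A_2,B_1)$ is heavy. In that case \eqref{deg} gives each vertex of $A_2$ at least $s+d-3\ge s-1$ neighbors in $B_1$. By (i) and averaging, we can take $w\in B_1$ with at least $s-1$ neighbors in $A_2$.

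If $(A_2,B_1)$ is heavy, take the copy from Lemma~\ref{edge}, and then the stars from Lemma~\ref{stars} avoiding it. If it is not heavy, then $w\in B_0$. We then first take one star centered in $B_1$ if $|B_1|=C$, and choose the copy to avoid it. Either way $a_1=ls$ and $b_1\le ls$. Moreover, $B_0\cup B_1$ has at least $n-C-1\ge ls$ uncovered vertices. So $W$ can be given the vector $(ls,ls)$.
\end{itemize}
This proves Theorem~\ref{upper}.

\subsection{Graphs with a leaf}
We prove Theorem~\ref{leaf}. By Theorem~\ref{upper}, the number $c$ exists and is at most $s+1$. If $c\ge2$, the graph $G_{n,c-2}$ gives the lower bound. If $c\le1$, take the disjoint union of $K_{m,m}$ and $K_{n-m,n-m}$ with $m=\lceil n/2\rceil-1$. It has no $H$-factor, since $h$ divides neither $n-1$ nor $n-2$.

For the upper bound let $\delta=(n+c)/2$, so that $C=(n-c)/2$. A star is now a crossing edge, and either end may be its center. If there are $2h^2$ disjoint stars, we get $q$ free vertices in each class and are done.

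Suppose that $|B_0|\ge2h^2$. By (iii) and greedy embedding, there are $q$ disjoint copies of $H$, each with a leaf in $A_1$, its neighbor in $B_0$, and all other vertices in $V_2$. Put enough of them into $\cH$ to make $a_1$ a multiple of $q$. The uncovered vertices of $B_0$ then allow us to make $|W\cap B|$ a multiple of $q$, and we are done. The case $|A_0|\ge2h^2$ is symmetric.

So neither class is rich. Lemma~\ref{hub} gives sets of $c$ vertices in $A_0$ and in $B_0$, which we identify with the special vertices of $G_{n,c}$. Fix an $H$-factor of $G_{n,c}$. At most $2c$ of its copies contain a special vertex. Let $(x,y)$ be the vector of the set they cover on side $1$. The other copies tile the rest of that side, so $(C-x,C-y)\in L$.

Embed those at most $2c$ copies disjointly in $G$, placing each non-special vertex in the corresponding part, inside the common neighborhood given by Lemma~\ref{hub}. This can be done one vertex at a time by (ii), since $\sqrt\gamma n>3h\gamma n+\kappa$. Let the images form $\cH$. By \eqref{light}, we can add $C-|A_1|$ uncovered vertices of $A_0$ and $C-|B_1|$ uncovered vertices of $B_0$ to the rest of $V_1$. The resulting set $W$ has vector $(C-x,C-y)$, and Lemma~\ref{finish} applies.

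\section{Undecidability}\label{sec:undec}
We prove Theorem~\ref{undec} in this section. A \emph{tile set} is a finite set with two binary relations, which say which tile may stand to the right of, and which above, a given tile. A \emph{tiling} of the square grid, or of a part of it, assigns tiles to cells in accordance with these relations.

\begin{Theorem}[Gurevich and Koryakov,~\cite{GK}]\label{GK}
No decidable class of tile sets contains all tile sets with a doubly periodic tiling of the plane and excludes all tile sets with no tiling of the plane.
\end{Theorem}

A graph is \emph{$\cF$-free} if it has no subgraph isomorphic to a member of $\cF$.

\begin{Lemma}\label{family}
From a tile set one can compute a finite nonempty family $\cF$ of connected bipartite graphs, each with at least one edge, such that the following hold.
\begin{itemize}
\item[(1)] If there is a doubly periodic tiling, then there is a finite cubic $\cF$-free bipartite graph.
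\item[(2)] If there is no tiling of the plane, then for some $\theta>0$ every finite $\cF$-free bipartite graph has average degree at most $3-\theta$.
\end{itemize}
\end{Lemma}

\begin{proof}
Let each tile also record its column modulo $3$. This preserves both hypotheses, and ensures that no two tiles can be horizontal neighbors in both orders. Number the tiles $3,\dots,J$.

A \emph{$j$-link} between vertices $x$ and $y$ is built as follows. Take $j$ new disjoint copies of $K_{3,3}$, delete an edge $u_iw_i$ from the $i$th copy, and add the edges $xu_1,w_1u_2,\dots,w_{j-1}u_j,w_jy$. For $j\le J$, all its vertices are within distance $\ell=4J+1$ of either end.

Given a tiling $\varphi$ of a square or a torus, define a graph $X(\varphi)$. For every cell $z$ take two vertices $x_z$ and $y_z$. Join $x_z$ to $y_z$ by a $\varphi(z)$-link, to $y_{z+(1,0)}$ by a $1$-link, and to $y_{z+(0,1)}$ by a $2$-link, whenever these cells exist. This graph is bipartite with maximum degree $3$, and it is cubic for a torus.

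Put $\rho=10\ell$ and $R=3\cdot2^\rho$. Let $\cF$ consist of the connected bipartite graphs with between $2$ and $R$ vertices that are not subgraphs of $X(\varphi)$ for any tiling $\varphi$ of the square of side $3R$. This family is computable and contains $K_{1,4}$.

For (1), take $X(\varphi)$ for a tiled torus with both periods greater than $3R$. Each of its connected subgraphs on at most $R$ vertices lies in the graph of a tiled square of side $3R$.

For (2), suppose that there is no such $\theta$. Then there are $\cF$-free bipartite graphs, necessarily of maximum degree at most $3$, in which the proportion of vertices of degree less than $3$ tends to zero. They contain balls of arbitrarily large radius in which all vertices have degree $3$. By K\H{o}nig's lemma there is a cubic $\cF$-free bipartite graph $Y$, possibly infinite. We show that $Y$ yields a tiling.

The edges of $Y$ with an end at distance less than $\rho$ from a given vertex form a connected graph on at most $R$ vertices. This graph embeds in some $X(\varphi)$. Since $X(\varphi)$ has maximum degree $3$, every ball of radius $\rho-1$ in $Y$ is isomorphic, as a rooted graph, to a ball in some $X(\varphi)$ whose vertices all have degree $3$ in $X(\varphi)$.

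Call a vertex a \emph{node} if it lies on no $4$-cycle. The nodes of $X(\varphi)$ are exactly the vertices $x_z$ and $y_z$. So every node $v$ of $Y$ is joined to other nodes by exactly three links: a $1$-link, a $2$-link, and a $\tau(v)$-link for some tile $\tau(v)$. Let $Ev$ be the node reached from $v$ by following the $1$-link and then the tile link. Define $Nv$ in the same way using the $2$-link. Call $v$ \emph{positive} if $\tau(Ev)$ may stand to the right of $\tau(v)$.

In $X(\varphi)$, away from the boundary, we have
$$Ex_z=x_{z+(1,0)},\qquad Nx_z=x_{z+(0,1)},\qquad Ey_z=y_{z-(1,0)}.$$
So the nodes $x_z$ are positive and the nodes $y_z$ are not. It follows that $Y$ has a positive node. It also follows that for every positive node $v$ of $Y$, the nodes $Ev$ and $Nv$ are positive, $ENv=NEv$, and $\tau(Nv)$ may stand above $\tau(v)$. Indeed, each of these statements can be checked in a ball of radius $6\ell$. For positive $v$, the map $(i,j)\mapsto\tau(E^iN^jv)$ therefore tiles a quadrant. By compactness the plane can be tiled, a contradiction.
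\end{proof}

Given a tile set, let $\cF$ and $R$ be as above, and let $M\ge3R$ be a power of two. We build $H$ from a \emph{core} $K_{M,M+1}$ and one \emph{block} $K_{M,M}$ for each $F\in\cF$, all disjoint. Between one class of the block of $F$ and the larger class of the core, insert three disjoint copies of $F$, each with the same class of $F$ in the block. Then $H$ is connected and bipartite, with $t=s+1$. In particular $h$ is odd and
$$L=\{(x,y)\in\mathbb Z^2: h\mid x+y\}.$$
The next two subsections, together with Theorem~\ref{GK}, prove Theorem~\ref{undec}.

\subsection{There is a doubly periodic tiling}
We show that $\delta_2(n,H)>n/2+2$ for infinitely many even $n$. Let $X$ be the cubic graph from Lemma~\ref{family}, with $m$ vertices in each class, and let $n$ be a multiple of $2mh$. Take the standard graph with
$$|A_0|=|B_0|=1,\qquad |A_1|=|B_1|=n/2+1,\qquad |A_2|=|B_2|=n/2-2.$$
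Each crossing graph is obtained from $n/(2m)$ disjoint copies of $X$ by deleting two vertices from one class and adding an isolated vertex to the other. Every vertex of $V_2$ is on three crossing edges, so $\delta(G)\ge n/2+2$.

Consider a copy of $H$ in $G$. Each class of the core or of a block has at least $M-1\ge7$ non-special vertices. Two vertices of the same class on different sides have at most six non-special common neighbors, and each vertex is on at most three crossing edges. So the non-special vertices of the core lie on one side, and the same holds for each block.

If the block of $F$ and the core were on different sides, one of the three copies of $F$ would avoid $V_0$ and lie in a crossing graph. But the crossing graphs are $\cF$-free. Hence no copy of $H$ meets both sides. In an $H$-factor, the copies meeting $V_1$ would cover $n+2$, $n+3$ or $n+4$ vertices. None of these numbers is divisible by $h$.

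\subsection{There is no tiling}
We show that $\delta_2(n,H)\le\lceil n/2\rceil+2$ for all large $k$. Use the setting of Section~\ref{sec:upper} with $\delta=\lceil n/2\rceil+2$, and with $\gamma$ small in terms of $\theta$ as well. If $|V_1|,|V_2|\le n$, add special vertices to $V_1$ to obtain $W$ with $|W|=n$, and apply Lemma~\ref{finish}.

Otherwise we may assume $|A_1|>n/2$. Then every vertex of $B_2$ has at least three neighbors in $A_1$. By Lemma~\ref{struct}(i) and (ii), the graph $G[A_1,B_2]$ still has average degree greater than $3-\theta$ after any $6h|\cF|R$ vertices are deleted. So it contains $6h|\cF|$ disjoint copies of members of $\cF$. Among them are $3h$ copies of a single $F$, all with the same class of $F$ in $A_1$.

Group these into triples. Extend the triples greedily to $h$ disjoint copies of $H$, each with the block of $F$ on one side and all other vertices on the other side. Either every one of these copies has exactly $2M$ vertices in $V_1$, or every one has exactly $h-2M$. Since $2M$ is coprime to $h$, we can put some of them into $\cH$ so that the number of uncovered vertices of $V_1$ is divisible by $h$. Lemma~\ref{finish}, with $W$ the set of these vertices, gives an $H$-factor.

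\end{document}
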